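\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newcommand{\bbk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\bbA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bn}{\mathbf n}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coh}{\underline{\mathcal Coh}}
\newcommand{\Higgs}{\underline{\mathcal Higgs}}
\newcommand{\Quot}{\mathcal Quot}
\newcommand{\MGL}{\mathrm{MGL}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
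\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exe}[thm]{Example}
\newtheorem{rmq}[thm]{Remark}

\title[Sheaves on surfaces and shuffle presentations]{Zero-dimensional sheaves, Hilbert schemes and faithfulness of shuffle presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a smooth quasi-projective surface and $A$ a free oriented Borel-Moore homology theory. We decompose the $A$-theory of the stack of zero-dimensional sheaves on $S$, with integer coefficients, into the $A$-theories of products of Hilbert schemes of points. We then determine all $A$ for which the shuffle presentation of the Hall algebra of Higgs torsion sheaves on a projective curve is faithful. It is faithful whenever $A(pt)$ contains $\QQ$, as conjectured by Minets, and in positive genus this condition is also necessary.
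\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $C$ be a connected smooth projective curve over an algebraically closed field $\bbk$ of characteristic zero, and let $T=\Gm$ scale the fibers of $T^*C$. Minets~\cite{Mi} attaches to a homology theory $A$ the Hall algebra
\[
A\mathbf{Ha}^{0,T}_C=\bigoplus_d A^T(\Higgs_{0,d})
\]
of Higgs torsion sheaves on $C$. His construction applies to two kinds of theories:
\begin{itemize}
\item free oriented Borel-Moore homology theories, such as Chow groups, $K$-theory and algebraic cobordism;
\item the usual Borel-Moore homology $H$, when $\bbk=\CC$.
\end{itemize}
He also defines a morphism $\rho$ from this algebra to an explicit shuffle algebra $A\mathbf{Sh}_C$. His theorem is that for $A=H$ the map $\rho$ is injective after tensoring with the fraction field of $H_T(pt)$. He conjectures that $\rho$ itself is injective for every $A$.

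The coefficient ring is assumed in~\cite[Appendix A]{Mi} to contain $\QQ$, but the map $\rho$ makes sense without this assumption. We settle the question for all coefficient rings.

\begin{thm}\label{thmrho}
Let $R=A(pt)$.
\begin{enumerate}
\item If $A$ is free and $C$ has positive genus, then $\rho$ is injective if and only if $R$ is a $\QQ$-algebra.
\item If $A$ is free and $C=\mathbb P^1$, or if $A=H(-;R)$ and $C$ is arbitrary, then $\rho$ is injective if and only if $R$ is torsion-free as an abelian group.
\end{enumerate}
\end{thm}

Thus the conjecture holds for every theory considered in~\cite{Mi} (Theorem~\ref{rational}), and also for integral homology. In positive genus it fails for integral Chow groups, $K$-theory and cobordism, in every degree $d\geq3$ (Section~\ref{sectors}).

The main difficulty is to exclude torsion over $A_T(pt)$. For rational homology one can appeal to weights, but this tool is not available for Chow groups or over $\ZZ$. We compute the groups $A^T(\Higgs_{0,d})$ instead. Higgs torsion sheaves are zero-dimensional sheaves on $T^*C$, and the computation works for any surface.

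\begin{defi}\label{types}
Let $\mathsf P=\{(a,b)\in\ZZ^2: a\geq1,\ b\geq0,\ \gcd(a,b)=1\}$. A \emph{type} is a finitely supported collection $\bn=(n_w)_{w\in\mathsf P}$ of non-negative integers. Writing $w=(a,b)$, we put
\[
|\bn|=\sum_w an_w,\qquad \delta_\bn=-\sum_w(1+b)n_w,\qquad \Hilb^\bn S=\prod_w\Hilb^{n_w}S .
\]
\end{defi}

\begin{thm}\label{thmdec}
Let $S$ be a smooth quasi-projective surface with an action of a torus $T$, possibly trivial, and let $\cX_d$ be the stack of sheaves of length $d$ on $S$. For any free theory $A$, the correspondences of Section~\ref{seccorr} induce isomorphisms
\[
\Phi:\prod_{|\bn|=d}A^T_{j-\delta_\bn}(\Hilb^\bn S)\xrightarrow{\ \sim\ }A^T_j(\cX_d).
\]
The same holds for $H(-;R)$ with any $R$, the shifts $\delta_\bn$ being doubled.
\end{thm}

No integer is inverted here, and $S$ need not be projective or cohomologically pure. One consequence is that the commuting stack has torsion-free integral homology and Chow groups (Corollary~\ref{commuting}).

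Let us compare these statements with earlier work. The rational Borel-Moore homology of $\cX_d$ was computed by Kapranov and Vasserot~\cite{KV}; see~\cite[Appendix A]{Da2} for a version over the symmetric power. Mellit, Minets, Schiffmann and Vasserot~\cite{MMSV} found a presentation of the resulting Hall algebra for pure surfaces. For preprojective algebras of quivers, the shuffle embedding in rational homology is due to Davison~\cite{Da1}. The purity provided by these works removes the localization from the theorem of Minets, so we claim no novelty for $A=H(-;\QQ)$.

Factorizations indexed by slopes are familiar in $K$-theory. P\u adurariu~\cite{Pa} decomposes the derived category of $\cX_d$ in this way. Negu\c t~\cite{Ne} gives an integral PBW basis for the semi-nilpotent commuting stack, and Zhou and Zhu~\cite{ZZ} prove an integral slope factorization for preprojective stacks. In Theorem~\ref{thmdec}, the factor of each slope $b/a$ is identified with the homology of Hilbert schemes, integrally and for every surface. Note that $K$-theory in our paper is the completed equivariant theory used in~\cite{Mi}. We do not treat the uncompleted one, and we do not describe the image of $\rho$.

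Our strategy of building correspondences over the symmetric power and testing them on fibers is that of de Cataldo and Migliorini~\cite{dCM}, who computed rational Chow groups of Hilbert schemes. To avoid denominators, we test them first on sheaves supported on a line in $\bbA^2$. The Chow groups of these stacks form a ring, which we identify over $\ZZ$ with a ring of multisymmetric functions. This extends the description of subschemes supported on a curve by symmetric functions, due to Grojnowski and Nakajima~\cite[Chapter 9]{Na}. Over $\QQ$, the semi-nilpotent Hall algebra was shown to be polynomial by Hennecart~\cite{He}.

The paper is organized as follows. In Section~\ref{seccorr} we define the correspondences, up to a choice of integer constants. In Section~\ref{secline} we study sheaves supported on a line and fix these constants. Theorem~\ref{thmdec} is proved in Section~\ref{secdec}. Sections~\ref{secinj} and~\ref{sectors} contain the two directions of Theorem~\ref{thmrho}. In Appendix~\ref{app} we explain how to pass from Chow groups to other theories.

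\subsection*{Conventions:}
A free theory is $A=\Omega_*\otimes_\LL R$, where $\Omega_*$ is algebraic cobordism~\cite{LM} and $R$ is a graded algebra over the Lazard ring $\LL$. Equivariant groups are inverse limits over finite-dimensional approximations~\cite{EG,HML}, and $A([X/G])=A^G(X)$. Limits, products and power series are taken degree by degree. Since these groups ignore nilpotents, we often identify a scheme with its reduction. Higher Chow groups are denoted by $CH_j(X,i)$. We call $j$ the weight; these groups vanish for $j>\dim X$. Finally, $X^{(d)}$ is the $d$-th symmetric power and $G_d=GL_d$.

\section{The correspondences}\label{seccorr}
In this section $S$ is a smooth quasi-projective surface, not necessarily connected. The stack $\cX_d$ is the quotient by $G_d$ of the scheme of sheaves $\cE$ equipped with a basis of $H^0(\cE)$. Let $\cV$ be the vector bundle on $\cX_d$ with fiber $H^0(\cE)$. The total space $\cV^N$ of $\cV^{\oplus N}$ parametrizes tuples $(\cE,s_1,\dots,s_N)$. The locus where the sections generate $\cE$ is the Quot scheme $Q_{d,N}$, and its complement has codimension at least $N-d+1$ in each fiber of $\cV^N\to\cX_d$.

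All these spaces map to $S^{(d)}$ by taking supports. For a type with $|\bn|=d$, we also have a projective morphism
\[
\Hilb^\bn S\to S^{(d)},\qquad (Z_w)\mapsto\sum_{w=(a,b)}a[Z_w].
\]
Base change along $B\to S^{(d)}$ is indicated by the subscript $B$. Here $B$ is a quasi-projective scheme over $\bbk$ or the spectrum of an extension of $\bbk$. Given $B$ and $j_0$, for $N\gg0$ we have
\begin{equation}\label{approx}
CH_j(\cX_{d,B},i)=CH_{j+Nd}((Q_{d,N})_B,i)\qquad\text{for all }j\geq j_0\text{ and all }i.
\end{equation}

Call a subscheme \emph{curvilinear of length $m$} if it is isomorphic to $\operatorname{Spec}\bbk[\epsilon]/\epsilon^m$. Those supported at a given point of $S$ form a smooth irreducible variety of dimension $m-1$. Their structure sheaves have $m$-dimensional automorphism groups, and so form a stack of dimension $-1$.

\begin{defi}
Let $\bl=(\lambda^w)$ be a collection of partitions $\lambda^w\vdash n_w$, and let $N\geq bn_w$ for all $w=(a,b)$. Define $W_\bl\subset\Hilb^\bn S\times_{S^{(d)}}\cV^N$ as the locus of $((Z_w),\cE,s_1,\dots,s_N)$ for which there exist pairwise distinct points $x_{w,i}\in S$, one for each part $m=\lambda^w_i$, such that:
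\begin{itemize}
\item the component of $Z_w$ at $x_{w,i}$ is curvilinear of length $m$;
\item the stalk of $\cE$ at $x_{w,i}$ is isomorphic to the structure sheaf of a curvilinear subscheme of length $am$;
\item the sections $s_1,\dots,s_{bm}$ vanish in the line $\cE\otimes\bbk(x_{w,i})$.
\end{itemize}
\end{defi}

Each part $m$ contributes $2+(m-1)-1-bm$ to the dimension, so that
\[
\dim W_\bl=\dim\Hilb^\bn S+\delta_\bn+Nd.
\]
The locus $W_\bl$ is stable under $T$. Choose an equivariant projective resolution $\widetilde W_\bl$ of its closure, with projections
\[
\Hilb^\bn S\xleftarrow{\ \mathsf p_\bl\ }\widetilde W_\bl\xrightarrow{\ \mathsf q_\bl\ }\cV^N .
\]
The map $\mathsf p_\bl$ is a morphism of smooth stacks, and $\mathsf q_\bl$ is projective. Given integers $c_{w,m}$ for $w\in\mathsf P$ and $m\geq1$, we set
\begin{equation}\label{defPhi}
\Phi_\bn=\sum_\bl c_\bl\,\mathsf q_{\bl*}\mathsf p_\bl^*,\qquad c_\bl=\prod_{w,i}c_{w,\lambda^w_i}.
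\end{equation}
By homotopy invariance this is a map $A^T_j(\Hilb^\bn S)\to A^T_{j+\delta_\bn}(\cX_d)$. Let $\Phi$ be the sum of the $\Phi_\bn$. The constants $c_{w,m}$ will be chosen in Proposition~\ref{constants}, independently of $S$ and $A$.

Replacing $\mathsf p_\bl^*$ by the refined Gysin map, we obtain for every $B$ a map
\[
\Phi_B:\bigoplus_{|\bn|=d}CH_{j-\delta_\bn}((\Hilb^\bn S)_B,i)\to CH_j(\cX_{d,B},i).
\]
For fixed $j$ the sum is finite. By the projection formula, $\Phi_B$ depends only on the cycles $\Gamma_\bn=\sum c_\bl[\overline{W}_\bl]$. It does not depend on $N$, since the cycle for $N+1$ is the preimage of the cycle for $N$.

\begin{lm}\label{local}
The maps $\Phi_B$ have the following properties.
\begin{enumerate}
\item They commute with localization sequences, flat pullbacks and Gysin maps in $B$. Over a field, they commute with extension of scalars, transfers, and multiplication by higher Chow groups of the field.
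\item Let $S'\to S$ be \'etale, and injective on the support of every cycle in the image of $B\to S'^{(d)}$. Then the maps $\Phi_B$ for $S'$ and for $S$ are identified.
\item If $S=S'\sqcup S''$ and $B=B'\times B''$ maps to $S'^{(d')}\times S''^{(d'')}$, then $\Phi_B(\alpha'\times\alpha'')=\Phi_{B'}(\alpha')\times\Phi_{B''}(\alpha'')$.
\end{enumerate}
\end{lm}
\begin{proof}
The compatibilities in (1) hold for proper pushforwards and for refined Gysin maps; see~\cite{Fu}, and~\cite{DJK} for the higher groups. In (2), the cycles on whose support $S'\to S$ is injective form an open subset of $S'^{(d)}$, \'etale over $S^{(d)}$. Over this subset the spaces $\Hilb^\bn S'$, $\cV^N$ and $W_\bl$ are pulled back from $S$, and closure commutes with \'etale pullback. In (3), $W_\bl$ is the disjoint union of the products $W_{\bl'}\times W_{\bl''}$ over all ways to divide the multiset of parts in two, and $c_\bl=c_{\bl'}c_{\bl''}$.
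\end{proof}

\section{Sheaves supported on a line}\label{secline}
Let $\Lambda$ be the ring of symmetric functions over $\ZZ$, with its usual elements $m_\lambda$, $e_n$, $p_n$. For a finite multiset $\alpha$ of pairs $(a_s,b_s)$ with $a_s\geq1$ and $b_s\geq0$, let $m_\alpha$ be the sum of the distinct monomials $\prod_su_{i_s}^{a_s}z_{i_s}^{b_s}$, where the indices $i_s$ are pairwise distinct. The $m_\alpha$ form a basis of a ring $\mathsf M$ of multisymmetric functions in $u_1,z_1,u_2,z_2,\dots$. For $f\in\Lambda$ and $w=(a,b)$, put $f[w]=f(u_1^az_1^b,u_2^az_2^b,\dots)$. The next lemma is classical, cf.~\cite{Va}.

\begin{lm}\label{multi}
The ring homomorphism $\bigotimes_{w\in\mathsf P}\Lambda\to\mathsf M$, $\otimes f_w\mapsto\prod f_w[w]$, is bijective.
\end{lm}
\begin{proof}
Every $\alpha$ is uniquely of the form $\{\lambda^w_iw\}$ for a collection of partitions $(\lambda^w)$. The product $\prod_wm_{\lambda^w}[w]$ equals $m_\alpha$ plus a combination of $m_\beta$ where $\beta$ has fewer elements.
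\end{proof}

For the rest of this section $S=\bbA^2$, with coordinates $x,y$, and we use non-equivariant Chow groups. Let $B_d\subset S^{(d)}$ consist of the cycles supported on the line $x=0$. Put
\[
\cL_d=\cX_{d,B_d},\qquad L_n=(\Hilb^nS)_{B_n},\qquad \mathsf X=\bigoplus_dCH(\cL_d),\qquad \mathsf H=\bigoplus_nCH(L_n).
\]
By~\cite{ES}, the variety $L_n$ is paved by affine spaces of dimension $n$, one for each partition of $n$. Hence the maps $\Phi_{B_d}$ combine into
\[
\Phi:\bigotimes_{w\in\mathsf P}\mathsf H\to\mathsf X.
\]

We define products by letting two lines collide. For $d=d'+d''$, let $B_{d',d''}\subset S^{(d)}\times\bbA^1$ consist of the pairs $(D,s)$ such that the projection of $D$ to the $x$-axis is $d'[0]+d''[s]$. Translation identifies the part of $\cX_{d,B_{d',d''}}$ where $s\neq0$ with $\cL_{d'}\times\cL_{d''}\times\Gm$, while the fiber at $s=0$ is $\cL_d$. Given $\gamma'\in CH(\cL_{d'})$ and $\gamma''\in CH(\cL_{d''})$, extend $\gamma'\times\gamma''\times[\Gm]$ to a class $\widetilde\gamma$ on the whole family, and set
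\[
\gamma'\gamma''=0^!\,\widetilde\gamma\in CH(\cL_d).
\]
The Gysin map $0^!$ kills classes supported at $s=0$, so the result is independent of the extension.

The same recipe defines products on $\mathsf H$ and on $\bigotimes_w\mathsf H$. The latter is the tensor product of the former, because specialization commutes with external products. By Lemma~\ref{local}, $\Phi$ is multiplicative for any choice of the constants $c_{w,m}$.

Next we construct numerical invariants. Let $\cU_d\subset\cX_d$ be the open substack of sheaves isomorphic to structure sheaves of subschemes. It receives a smooth surjection from $\Hilb^dS$, and so is smooth of dimension $d$. Let $\mu=(\mu_1,\mu_2,\dots)$ be a sequence of non-negative integers with sum $d$, and let $I=\{i:\mu_i>0\}$. Choose distinct $y_i\in\bbk$ for $i\in I$, put $\Sigma_\mu=\prod_{i\in I}(\bbA^1)^{(\mu_i)}$, and consider
\[
\iota_\mu:\Sigma_\mu\times\mathrm B\Gm^I\to\cU_d,\qquad (D_i,\ell_i)_{i\in I}\mapsto\bigoplus_i\cO_{D_i\times\{y_i\}}\otimes\ell_i .
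\]
The preimage of $\cL_d$ is $\{(\mu_i[0])_i\}\times\mathrm B\Gm^I$. Refined Gysin pullback therefore gives a map
\[
\chi_\mu=\iota_\mu^!:CH(\cL_d)\to\ZZ[z_i:i\in I],\qquad z_i=c_1(\ell_i).
\]
It sends a class of dimension $-e$ to a homogeneous polynomial of degree $e$.

The construction can be performed in a family over the space of all $(y_i)$. This is an open subset of an affine space, with Chow group $\ZZ$. Thus $\chi_\mu$ does not depend on the $y_i$, and is compatible with permutations of indices. We obtain a map
\[
\chi=\sum_\mu u^\mu\chi_\mu:\mathsf X\to\mathsf M .
\]
Similarly, the embeddings $\Sigma_\mu\to\Hilb^nS$ define $\chi:\mathsf H\to\Lambda$.

\begin{prop}\label{chi}
Both maps $\chi$ are multiplicative and bijective.
\end{prop}
\begin{proof}
Let $\gamma',\gamma'',\widetilde\gamma$ be as above. The fiber product $\Sigma_\mu\times_{S^{(d)}}B_{d',d''}$ is a union of lines
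\[
l_{\mu',\mu''}=\{D_i=\mu'_i[0]+\mu''_i[s]\text{ for all }i\},\qquad \mu'+\mu''=\mu,\quad|\mu'|=d',
\]
which meet only at $s=0$. Near a point of $l_{\mu',\mu''}$ with $s\ne0$, the map $\iota_\mu$ is \'etale locally $\iota_{\mu'}\times\iota_{\mu''}$, with the same line $\ell_i$ used in both factors. Therefore
\[
\iota_\mu^!\widetilde\gamma=\sum\chi_{\mu'}(\gamma')\chi_{\mu''}(\gamma'')\cap[l_{\mu',\mu''}\times\mathrm B\Gm^I]
\]
up to a class supported at $s=0$. Apply $0^!$, which commutes with $\iota_\mu^!$. Each line maps isomorphically to the $s$-axis, so $\chi_\mu(\gamma'\gamma'')=\sum\chi_{\mu'}(\gamma')\chi_{\mu''}(\gamma'')$. The same argument applies to $\mathsf H$.

To prove bijectivity, stratify $\cL_d$ by the Jordan type $\lambda\vdash d$ of the nilpotent operator $x$. Choose a total order refining dominance, so that the unions $\cL_{\leq\lambda}$ of strata are closed. If $Z_\lambda\subset G_d$ is the centralizer of a nilpotent matrix of type $\lambda$, then $\cL_\lambda=[\operatorname{Lie}Z_\lambda/Z_\lambda]$. The group $Z_\lambda$ is an extension of a product of general linear groups by a unipotent group, and the rescalings of the $r$ Jordan blocks form a maximal torus. Hence $\cL_\lambda$ is smooth of dimension $0$, and
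\[
CH(\cL_\lambda)=\ZZ[z_1,\dots,z_r]^{\operatorname{Stab}(\lambda)},
\]
where $\operatorname{Stab}(\lambda)\subset\mathfrak S_r$ permutes equal parts.

Let $\gamma$ come from $\cL_{\leq\lambda}$, with restriction $f$ to $\cL_\lambda$. For a partition $\mu$, the image of $\iota_\mu$ meets $\cL_d$ inside $\cL_\mu$. Thus $\chi_\mu(\gamma)=0$ for $\mu>\lambda$.

Now consider the subscheme $\bigsqcup_i\lambda_i[0]\times\{y_i\}$. Near it, $\Hilb^dS$ has \'etale coordinates given by the equations $f_i(x)=0$, $y=h_i(x)$, with $f_i$ monic of degree $\lambda_i$ and $\deg h_i<\lambda_i$. The preimage of $\cL_\lambda$ is $\{f_i=x^{\lambda_i}\}$, and $\Sigma_\lambda$ is $\{h_i=y_i\}$. These are transversal, so $\chi_\lambda(\gamma)=f$.

An element of $\mathsf M$ of degree $d$ in $u$ is determined by its coefficients at $u^\lambda$ for $\lambda\vdash d$, and these can be arbitrary $\operatorname{Stab}(\lambda)$-invariant polynomials. The triangularity above, together with the localization sequence, shows that $\chi:\mathsf X\to\mathsf M$ is bijective.

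Finally, $L_n\to\cL_n$ is smooth of relative dimension $n$, and its non-empty fibers are irreducible. The preimages $L_\lambda$ of the strata are therefore irreducible of dimension $n$, and their closures form a basis of $CH(L_n)$. The same triangularity applies to this basis.
\end{proof}

From now on we identify $\mathsf X=\mathsf M$ and $\mathsf H=\Lambda$. By triangularity, $e_m$ is the class of the variety $L_{(1^m)}$ of subschemes of the line $x=0$. The power sum $p_m$ is the class of $\overline{L}_{(m)}$. Indeed, this variety consists of subschemes supported at one point, so $\chi_\mu$ vanishes on its class when $\mu$ has more than one non-zero entry.

\begin{prop}\label{constants}
There is a choice of integers $c_{w,m}$ for which $\Phi(\otimes f_w)=\prod_wf_w[w]$. For this choice, each $\Phi_{B_d}$ is bijective on all higher Chow groups.
\end{prop}
\begin{proof}
Fix $w=(a,b)$, and let $\Phi^w:\Lambda\to\mathsf M$ be the restriction of $\Phi$ to the corresponding tensor factor. It is a ring homomorphism, and in degree $m$ it depends only on $c_{w,1},\dots,c_{w,m}$. We make two observations.

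First, $\Phi^w(p_m)$ is an integer multiple of $p_m[w]=\sum_iu_i^{am}z_i^{bm}$. Indeed, this class has dimension $-bm$, and is supported on sheaves of length $am$ concentrated at one point.

Second, increasing $c_{w,m}$ by $1$ adds $p_m[w]$ to $\Phi^w(e_m)$. To see this, we compute the effect of the cycle $\overline W_{(m)}$ on $e_m$. By translation invariance,
\[
\overline W_{(m)}=\bbA^2\times Y_0\times Z_0,
\]
where $Y_0\subset\Hilb^mS$ and $Z_0\subset\cV^N$ are the closures of the loci at the origin described in the definition of $W_{(m)}$. The variety $L_{(1^m)}$ lies in the chart of $\Hilb^mS$ given by the equations $f(y)=0$, $x=h(y)$, where it is defined by $h=0$. In this chart, $\bbA^2\times Y_0$ is the locus where $f$ is the $m$-th power of a linear polynomial. The two meet transversally along a copy of the line $x=0$. So the image of $e_m$ is the class of $\{x=0\}\times Z_0$.

This class is supported on sheaves concentrated at one point. Over the open stratum $\cL_{(am)}$ it is the transversal zero locus of $bm$ tautological sections of a line bundle with first Chern class $z_1$. Hence it equals $p_m[w]$.

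Suppose now that $c_{w,1},\dots,c_{w,m-1}$ are chosen so that $\Phi^w(e_l)=e_l[w]$ for $l<m$, and take any $c_{w,m}$. By Newton's identity, $(-1)^{m-1}me_m-p_m$ is a polynomial in $e_1,\dots,e_{m-1}$. Therefore
\[
(-1)^{m-1}m\left(\Phi^w(e_m)-e_m[w]\right)=\Phi^w(p_m)-p_m[w]\in\ZZ\,p_m[w].
\]
Since $p_m[w]$ belongs to the monomial basis of $\mathsf M$, the difference $\Phi^w(e_m)-e_m[w]$ is itself an \emph{integer} multiple of $p_m[w]$. By the second observation we can make it vanish by adjusting $c_{w,m}$. This proves the first claim.

By Lemma~\ref{multi}, $\Phi_{B_d}$ is bijective on ordinary Chow groups. For $Y$ an affine space or a stratum $\cL_\lambda$, the product map
\[
CH(Y)\otimes CH(\bbk,\bullet)\to CH(Y,\bullet)
\]
is bijective; in the second case this follows from homotopy invariance and the paving of Grassmannians. Ordinary cycles extend from open subsets, so the long exact localization sequences split, and the same map is bijective for $Y=\cL_d$ and $Y=\prod_wL_{n_w}$. The second claim follows.
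\end{proof}

We fix these constants for the remainder of the paper.

\section{Decomposition by slopes}\label{secdec}
We return to an arbitrary surface $S$. Say that a scheme over a field $K$ is \emph{paved} if it has a finite filtration by closed subsets, whose successive differences are affine spaces over finite extensions of $K$.

\begin{lm}\label{paved}
For any extension $K/\bbk$ and any $D\in S^{(d)}(K)$, the fibers $(Q_{d,N})_D$ and $(\Hilb^\bn S)_D$ are paved.
\end{lm}
\begin{proof}
The punctual Quot scheme $P_{m,N}$ of length $m$ quotients of $\cO^N$ at the origin of $\bbA^2$ is paved over $\bbk$. Indeed, it is a union of Bia\l ynicki-Birula cells in the smooth moduli space of framed sheaves on $\mathbb P^2$, see~\cite[Section 3]{NY}.

Write $D=\sum m_ix_i$, where the $x_i$ are closed points of $S_K$ with residue fields $K_i$. A choice of formal coordinates at the $x_i$ identifies $(Q_{d,N})_D$ with the product of Weil restrictions $\prod_i\operatorname{Res}_{K_i/K}(P_{m_i,N}\otimes K_i)$. Over $\overline K$ this is paved by products of cells, which the Galois group permutes. Such a product is defined over the fixed field of its stabilizer. Over that field it is a product of Weil restrictions of affine spaces, hence an affine space. Ordering the Galois orbits by the sum of the positions of their factors in the original pavings, we get the required filtration.

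The fiber $(\Hilb^\bn S)_D$ is a disjoint union, over the finitely many points of $\prod_wS^{(n_w)}$ above $D$, of products of fibers of the previous kind with $N=1$.
\end{proof}

\begin{lm}\label{galois}
Let $D\in S^{(d)}(K)$. If $\Phi_D$ is bijective on ordinary Chow groups over $\overline K$, then it is bijective on all higher Chow groups over $K$.
\end{lm}
\begin{proof}
Fix a weight $j$, and let $Y$ be a paved $K$-scheme. By a \emph{basis} of $Y$ we mean a collection of finite \'etale $K$-algebras $K_m$ and classes $\xi_m\in CH_m(Y\otimes K_m)$, for $m\geq j$, such that the images of $\xi_m$ under all homomorphisms $K_m\to\overline K$ form a $\ZZ$-basis of $CH_m(Y_{\overline K})$. A basis defines maps
\begin{equation}\label{basis}
\bigoplus_{m\geq j}CH_{j-m}(K_m,i)\to CH_j(Y,i),\qquad (v_m)\mapsto\sum_m\operatorname{tr}_{K_m/K}(v_m\cdot\xi_m).
\end{equation}
We claim that they are bijective.

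The closures of the cells give one basis. For it the claim follows by induction on the cells, since each localization sequence splits. The same holds after any extension of $K$. In particular, $CH_m(Y\otimes K')$ is the group of $\operatorname{Gal}(\overline K/K')$-invariants in $CH_m(Y_{\overline K})$ for any finite extension $K'$. It follows that any other basis $(K'_m,\xi'_m)$ is obtained from the first one by elements of $CH_0(K_m\otimes_KK'_m)$, that is, by Galois-equivariant integer matrices. These matrices are invertible over $\ZZ$, and their inverses are again equivariant. This proves the claim.

By~\eqref{approx} and Lemma~\ref{paved}, both sides of $\Phi_D$ in weights $\geq j$ are higher Chow groups of paved schemes, up to shifts. By assumption $\Phi_D$ takes a basis to a basis, and by Lemma~\ref{local}(1) it intertwines the corresponding maps~\eqref{basis}.
\end{proof}

\begin{prop}\label{chow}
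For every $S$ and every $B\to S^{(d)}$, the map $\Phi_B$ is bijective on all higher Chow groups.
\end{prop}
\begin{proof}
Let $(P_m)$ be the statement that for $S=\bbA^2$ and $B=\{m[0]\}$, the map $\Phi_B$ is bijective on ordinary Chow groups. The fibers being paved over $\bbk$, this statement is unchanged by field extensions.

Suppose that $(P_m)$ holds for $m\leq e$, and that all cycles in the image of $B$ have multiplicities at most $e$. We claim that $\Phi_B$ is bijective on higher Chow groups. Let $\sum m_ix_i$ be the image of a geometric point of $B$. Choose \'etale coordinates near each $x_i$. By Lemma~\ref{local}(2,3) and the K\"unneth formula for paved schemes, the map on Chow groups of the fibers is the tensor product of the maps in $(P_{m_i})$, so it is bijective. By Lemma~\ref{galois}, $\Phi$ is bijective on higher Chow groups over every scheme-theoretic point of $B$. The higher Chow groups of a generic fiber are the colimit of those over its open neighborhoods. The claim now follows from the localization sequence, the five lemma and Noetherian induction.

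It remains to prove $(P_d)$, and we may assume $(P_m)$ for $m<d$. Let $\Delta\simeq\bbA^1$ be the closed subset of $B_d$ consisting of cycles supported at one point. The map $\Phi$ is bijective on higher Chow groups over $B_d$ by Proposition~\ref{constants}, and over $B_d\setminus\Delta$ by the claim. By the five lemma, $\Phi_\Delta$ is bijective. Translations trivialize all our spaces over $\Delta$. So Gysin restriction to $d[0]\in\Delta$ is bijective on both sides, and $(P_d)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdec}]
Let $U$ be a product of punctured affine spaces approximating $\mathrm ET$. It suffices to prove the theorem for the mixed spaces $\Hilb^\bn S\times^TU$ and $\cX_d\times^TU$, and then pass to the limit over $U$.

The quotient $U/T$ is a product of projective spaces, paved by cells over which the torsor $U$ is trivial. Over a cell $\bbA^m$ our map is $\Phi_B$ with $B=S^{(d)}\times\bbA^m$. By Proposition~\ref{chow} and the five lemma, $\Phi$ is bijective on the higher Chow groups of the mixed spaces. For free theories we conclude by Proposition~\ref{lift}.

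Let $A=H(-;R)$. The correspondences define a morphism between the direct images, on $S^{(d)}\times^TU$, of suitably shifted dualizing complexes of the two sides. These direct images are bounded below. Their cohomology sheaves are locally constant along the stratification by multiplicities, since all our spaces are locally products along it. The costalk at a closed point computes the Borel-Moore homology of the fiber. By Lemma~\ref{paved} this is the Chow group tensored with $R$, so by Proposition~\ref{chow} the cone of our morphism has vanishing costalks. If the cone were non-zero, we could choose a stratum which is open in its support. On this stratum costalks are shifted stalks, a contradiction.
\end{proof}

\begin{exe}
For $d=2$ we obtain, with appropriate shifts,
\[
CH(\cX_2)\simeq\bigoplus_{b\geq0}CH(\Hilb^2S)\oplus\bigoplus_{0\leq b<b'}CH(S\times S)\oplus\bigoplus_{b\geq1\text{ odd}}CH(S).
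\]
\end{exe}

\begin{corr}\label{commuting}
Let $\bbk=\CC$.
\begin{enumerate}
\item The Chow groups of the commuting stack $\cX_d(\bbA^2)$ are free abelian, and map isomorphically onto its integral Borel-Moore homology.
\item If $S$ is projective and $H^*(S;\ZZ)$ is torsion-free, then so is $H_*(\cX_d;\ZZ)$.
\end{enumerate}
\end{corr}
\begin{proof}
The map $\Phi$ commutes with the cycle map. For (1), the varieties $\Hilb^n\bbA^2$ are paved~\cite{ES}. For (2), the varieties $\Hilb^nS$ have torsion-free integral cohomology by a theorem of Totaro~\cite{To}.
\end{proof}

\section{Faithfulness over $\QQ$}\label{secinj}
From now on $S=T^*C$, $T=\Gm$, and $t$ is the first Chern class of the standard character of $T$. We recall the definition of $\rho$ from~\cite{Mi}.

Let $\Quot^\circ_d$ parametrize exact sequences $0\to\mathcal K\to\bbk^d\otimes\cO_C\to\cE\to0$, where $\cE$ is torsion and $\bbk^d\simeq H^0(\cE)$. It is smooth, and $[\Quot^\circ_d/G_d]$ is the stack $\Coh_d$ of torsion sheaves of degree $d$. The fiber of the cotangent bundle $M_d=T^*\Quot^\circ_d$ is $\Hom(\mathcal K,\cE)^*$. The subspaces
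\[
\Ext^1(\cE,\cE)^*=\Hom(\cE,\cE\otimes\omega_C)
\]
sweep out a closed subscheme $j:\mathscr C_d\hookrightarrow M_d$, and $[\mathscr C_d/G_d]=\Higgs_{0,d}=\cX_d$. The fixed locus of the diagonal torus $T_d\subset G_d$ in $\Quot_d^\circ$ is $C^d$; let $i:C^d\hookrightarrow M_d$ be its inclusion. The component of $\rho$ in degree $d$ is
\[
\rho_d=i^*j_*:A^{G_d\times T}(\mathscr C_d)\to A^{T_d\times T}(C^d)=A(C^d)[[z_1,\dots,z_d,t]].
\]

\begin{rmq}
The shuffle algebra is a localization of the $\mathfrak S_d$-invariant part of this target. In all cases where Theorem~\ref{thmrho} asserts injectivity, $A(C^d)$ is a free $R$-module. Non-zero-divisors of $R[[z_1,\dots,z_d,t]]$ then act injectively on the target, so the localization plays no role.
\end{rmq}

\begin{corr}\label{free}
There is an isomorphism of $R[[t]]$-modules
\[
A^T(\Higgs_{0,d})\simeq\prod_FA(F)[[t]],
\]
natural in $R$, where each $F$ is a product of symmetric powers of $C$ and the factors are suitably shifted. In particular, multiplication by $t$ is injective.
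\end{corr}
\begin{proof}
Every point of $\Hilb^nT^*C$ has a limit under the contraction of the cotangent fibers, and the components of the fixed locus are products of symmetric powers of $C$~\cite[Chapter 7]{Na}. Combine Theorem~\ref{thmdec} with Lemma~\ref{BB}.
\end{proof}

In the next two statements, $A$ is $CH\otimes\QQ$ or $H(-;\QQ)$.

\begin{lm}\label{flags}
Let $r=\sum m_l$. Pullback along the direct sum map
\[
\Coh_1^{\,r}\times\mathrm BT\to\prod_l\Coh_{m_l}\times\mathrm BT
\]
is injective. In particular, $i^*$ is injective on $A^{G_d\times T}(M_d)$.
\end{lm}
\begin{proof}
The stack of torsion sheaves of degree $m$ with a complete flag is an iterated vector bundle stack over $\Coh_1^{\,m}$, and direct sum is a section of this fibration. So pullback along the section is bijective; see~\cite{Kr} for Chow groups. The map from the stack of flags to $\Coh_m$ is a projective morphism of smooth irreducible stacks, generically finite of degree $m!$. Pullback along it is injective by the projection formula. The same applies to products of these maps. For the last claim, $M_d$ is a vector bundle over $\Quot_d^\circ$ and $[C^d/T_d]=\Coh_1^{\,d}$.
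\end{proof}

Let $\mathscr N_d\subset\mathscr C_d$ be the locus where the Higgs field $\theta$ is nilpotent. As in~\cite{Mi}, we stratify it by the Jordan type $\nu\vdash d$ of $\theta$, computed in a trivialization of $\omega_C$ near the support. Suppose that $\nu$ has $m_l$ parts equal to $l$. The subquotients $\Ker\theta^l/(\Ker\theta^{l-1}+\operatorname{Im}\theta\cap\Ker\theta^l)$ define a map
\begin{equation}\label{laumon}
[\mathscr N_\nu/(G_d\times T)]\to\prod_l\Coh_{m_l}\times\mathrm BT,
\end{equation}
which is an iterated vector bundle stack; see~\cite{Mi} and~\cite[Proposition 5.2]{MS}. Hence $\mathscr N_\nu$ is smooth, and pullback along~\eqref{laumon} is bijective.

The following argument is a geometric form of the specialization of shuffle elements along strings of variables, as in~\cite{Ne}.

\begin{prop}\label{nilp}
The pushforward $A^{G_d\times T}(\mathscr N_d)\to A^{G_d\times T}(M_d)$ is injective.
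\end{prop}
\begin{proof}
Order the partitions so that the unions $\mathscr N_{\leq\nu}$ are closed. Let $\gamma\neq0$, and let $\nu$ be minimal such that $\gamma$ comes from a class on $\mathscr N_{\leq\nu}$. The restriction $\gamma_\nu$ of this class to $\mathscr N_\nu$ is non-zero. It suffices to show that the pushforward of $\gamma_\nu$ to $M'=M_d\setminus\mathscr N_{<\nu}$ is non-zero.

Let $r$ be the number of parts of $\nu$. Label the basis of $\bbk^d$ by pairs $(h,l)$ with $1\leq h\leq r$ and $0\leq l<\nu_h$. Let $T'\subset T_d\times T$ be the subtorus which fixes the components $(h,l)\to(h,l+1)$ of a Higgs field. Then $T'\simeq\Gm^r\times T$, and it acts on the basis vectors by pairwise distinct characters. Consequently $(\Quot^\circ_d)^{T'}=C^d$.

Over $C^d$ the bundle $M_d$ is the sum of the $d^2$ line bundles with fibers $\Hom(\mathcal K_\alpha,\cE_\beta)^*$. Its $T'$-fixed part consists of the $d-r$ summands with $\beta=(h,l)$ and $\alpha=(h,l+1)$. Let $P\subset M_d^{T'}$ be the open subset where all these $d-r$ coordinates are non-zero. A subtorus complementary to $T'$ acts freely on $P$ with quotient $C^d$, so
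\[
[P/(T_d\times T)]\simeq C^d\times\mathrm BT'.
\]

The subspace $\Ext^1(\cE_\alpha,\cE_\beta)^*$ of such a line is the whole line if the supports of $\cE_\alpha$ and $\cE_\beta$ coincide, and is zero otherwise. Therefore $P_0=P\cap\mathscr C_d$ is the restriction of $P$ to the partial diagonal $\Delta:C^r\hookrightarrow C^d$ on which the point labeled $(h,l)$ is independent of $l$. On $P_0$ the Higgs field has Jordan type $\nu$. Thus $P\subset M'$ and $P_0=P\cap\mathscr N_\nu$.

The varieties $P$ and $P_0$ are open in the $T'$-fixed loci of the smooth varieties $M'$ and $\mathscr N_\nu$. So their intersection diagram is cartesian scheme-theoretically, and its excess bundle is the moving part $N^{\mathrm{mov}}$ of the normal bundle of $\mathscr N_\nu$. By the excess intersection formula, the pushforward of $\gamma_\nu$ restricts on $P$ to
\[
\Delta_*\left(e(N^{\mathrm{mov}})\cdot\gamma_\nu|_{P_0}\right)\in A(C^d\times\mathrm BT').
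\]
Each of the three operations in this formula is injective.
\begin{itemize}
\item We have $[P_0/(T_d\times T)]\simeq\Coh_1^{\,r}\times\mathrm BT$, and its composition with~\eqref{laumon} is the direct sum map. So restriction to $P_0$ is injective by Lemma~\ref{flags}.
\item The Euler class $e(N^{\mathrm{mov}})$ is a product of non-zero linear forms on $\operatorname{Lie}T'$ plus a nilpotent element. So it is not a zero-divisor in $A(C^r)\otimes A_{T'}(pt)$.
\item Since $C$ is projective, pushforward along a projection $C^d\to C^r$ is a left inverse to $\Delta_*$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{rational}
If $R$ is a $\QQ$-algebra, then $\rho$ is injective.
\end{thm}
\begin{proof}
Suppose first that $A=CH\otimes\QQ$ or $A=H(-;\QQ)$. Cover $C^{(d)}$ by finitely many sets $V^{(d)}$, where $V\subset C$ is open and $\omega_C|_V$ is trivialized. Over $V^{(d)}$, the functions $\operatorname{tr}\theta^l$ for $1\leq l\leq d$ have $T$-weight $l$, and their common zero set is the nilpotent locus. Hence $\mathscr C_d\setminus\mathscr N_d$ is covered by finitely many invariant open sets, say $e$ of them, each carrying an invertible function of non-zero weight. The class $t$ acts by zero on the homology of any invariant subscheme of such a set. By the localization sequence, $t^e$ annihilates $A^{G_d\times T}(\mathscr C_d\setminus\mathscr N_d)$.

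Let $\rho_d(\gamma)=0$. Then $t^e\gamma$ comes from a class on $\mathscr N_d$, and this class vanishes by Lemma~\ref{flags} and Proposition~\ref{nilp}. So $t^e\gamma=0$, and $\gamma=0$ by Corollary~\ref{free}.

The case of $H(-;R)$ follows by extension of scalars, and that of a free theory by Lemma~\ref{twist}.
\end{proof}

\section{Integral coefficients}\label{sectors}
Let $\pi:C^d\to C^{(d)}$ be the quotient map.

\begin{lm}\label{kernel}
If $\rho_d$ is injective, then so is $\pi^*:A(C^{(d)})\to A(C^d)$.
\end{lm}
\begin{proof}
Let $\bn$ be the type with $n_{(1,0)}=d$ and no other non-zero entries, so that $\Hilb^\bn S=\Hilb^dT^*C$. This variety, the stack $\cX_d$ and the variety $M_d$ all map to $C^{(d)}$ by taking supports on $C$; denote these maps by $\tau$. The correspondences are defined over $C^{(d)}$, so the projection formula gives
\[
\rho_d\Phi_\bn(\tau^*\alpha)=\pi^*\alpha\cdot\rho_d\Phi_\bn(1),\qquad\alpha\in A(C^{(d)}).
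\]
The map $\Phi_\bn$ is injective by Theorem~\ref{thmdec}. So is $\tau^*$, because $\Hilb^dC\subset\Hilb^dT^*C$ is an equivariant section of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmrho}]
Sufficiency in (1) is Theorem~\ref{rational}. In (2), each $A(F)$ in Corollary~\ref{free} is a free $R$-module. For $C=\mathbb P^1$ this holds because $F$ is a product of projective spaces. For $A=H(-;R)$ it holds because symmetric powers of curves have torsion-free cohomology~\cite{Ma}. If $R$ is torsion-free, the change of coefficients $R\to R\otimes\QQ$ is therefore injective on $A^T(\Higgs_{0,d})$. It commutes with $\rho_d$, and we conclude by Theorem~\ref{rational}.

For necessity, fix a point $o\in C$. Recall that $\Omega_0=CH_0$, so identities between zero-cycles hold in every free theory.

Suppose that a prime $p$ annihilates some non-zero homogeneous $v\in R$, and let $d\geq p$. Let $\alpha\in A(C^{(d)})$ be $v$ times the class of the point $d[o]$. Its pushforward to $pt$ is $v\neq0$, while $\pi^*\alpha=d!\,v\,[(o,\dots,o)]=0$. By Lemma~\ref{kernel}, $\rho_d$ is not injective.

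It remains to treat a free theory with $R$ torsion-free, when $C$ has positive genus and some prime $p$ is not invertible in $R$. Let $d\geq p+1$. The group $CH_0(C)$ has a direct summand $\ZZ[1/p]/\ZZ$; let $\xi$ be the element $1/p$ of this summand. It has degree $0$ and order $p$. Since $R\otimes\ZZ[1/p]/\ZZ=R[1/p]/R$, the element $1\otimes\xi\in R\otimes CH_0(C)$ is non-zero. By a theorem of Vishik~\cite[Theorem 4.4]{Vi}, there is an isomorphism of graded $\LL$-modules $\Omega(C)\simeq CH(C)\otimes\LL$. Hence the image of $\xi$ in $A(C)$ is non-zero.

Define $\kappa:C\to C^{(d)}$ by $x\mapsto[x]+(d-1)[o]$, and put $\alpha=\kappa_*\xi$. The universal divisor, viewed as a correspondence from $C^{(d)}$ to $C$, sends $\alpha$ to $\xi+(d-1)(\deg\xi)[o]=\xi$. So $\alpha$ is non-zero in $A(C^{(d)})$. On the other hand, if $\kappa_l:C\to C^d$ is the $l$-th coordinate axis through $(o,\dots,o)$, then
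\[
\pi^*\alpha=(d-1)!\sum_{l=1}^d\kappa_{l*}\xi=0,
\]
because $p$ divides $(d-1)!$. By Lemma~\ref{kernel}, $\rho_d$ is not injective.
\end{proof}

Taking $p=2$, we see that in positive genus $\rho_d$ has a kernel for all $d\geq3$ when $A$ is integral Chow theory, $K$-theory or algebraic cobordism.

\appendix
\section{Change of homology theory}\label{app}
We use the following results on algebraic cobordism.
\begin{enumerate}
\item[(a)] We have $\Omega(X)\otimes_\LL\ZZ=CH(X)$. The $\LL$-module $\Omega(X)$ vanishes in negative degrees, and is generated in degrees at most $\dim X$~\cite{LM}.
\item[(b)] We have $\Omega_j(X)\simeq\MGL^{BM}_{2j,j}(X)$, compatibly with projective pushforwards and with pullbacks between smooth varieties~\cite{Le}. The Borel-Moore theory of any $\MGL$-module has these operations, homotopy invariance and long exact localization sequences, all natural in the module~\cite{DJK}. For the motivic cohomology spectrum $H\ZZ$ it gives the higher Chow groups.
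\item[(c)] The slice filtration of $\MGL=f_0\MGL$ consists of $r$-connective $\MGL$-modules $f_r\MGL$, with successive quotients $\Sigma^{2r,r}H\ZZ\otimes\LL_r$~\cite{Sp,Ho}. By connectivity, $(f_r\MGL)^{BM}_{2l,l}(Y)=0$ for smooth $Y$ and $l<r$.
\end{enumerate}

\begin{prop}\label{lift}
Put $Y_\bn=\Hilb^\bn S\times^TU$ and $\cX=\cX_d\times^TU$, as in the proof of Theorem~\ref{thmdec}. If $\Phi$ is bijective on their higher Chow groups, then $\Phi:\prod_\bn A(Y_\bn)\to A(\cX)$ is bijective for every free theory $A$.
\end{prop}
\begin{proof}
Let $X_N$ be the quasi-projective approximation of $\cX$ given by $N$ sections spanning $H^0(\cE)$. We shift its gradings by $Nd$, so that they match those of $\cX$. Formula~\eqref{defPhi} defines a map $\Phi_N$ from the homology of $\bigsqcup Y_\bn$ to that of $X_N$ for every $\MGL$-module, naturally in the module. Put $\Pi=\bigoplus_\bn\Omega(Y_\bn)$, graded so that $\Phi_N$ has degree zero, and let $\Pi_m$ be the sum of the terms with $\delta_\bn<-m$.

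The map $\Phi_N:\Pi\to\Omega(X_N)$ is surjective by (a) and the graded Nakayama lemma, because $CH(\cX)\to CH(X_N)$ is surjective. The dimensions of the $Y_\bn$ are bounded, so (a) also shows that $\Phi_N$ kills $\Pi_m$ for $m\gg0$.

Conversely, fix $m$, and take $N$ so large that $\Phi_N$ is bijective on higher Chow groups in all weights $\geq-m$. We claim that $\Ker\Phi_N\subset\Pi_m$. Let $(\gamma_\bn)\in\Ker\Phi_N$ have degree $j$, and put $r=j+m+1$. If $\delta_\bn\geq-m$, then $\gamma_\bn$ has degree $l=j-\delta_\bn<r$. For $r\leq0$ this already forces $\gamma_\bn=0$.

For $r>0$, the module $\MGL/f_r\MGL$ is a finite extension of copies of $\Sigma^{2i,i}H\ZZ$ with $0\leq i<r$, and $j-i\geq-m$ for these $i$. By the five lemma, $\Phi_N$ is bijective for this module in weight $j$. Hence $\gamma_\bn$ comes from $(f_r\MGL)^{BM}_{2l,l}(Y_\bn)$, which vanishes by (c). This proves the claim.

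Thus the two towers $\Omega(X_N)$ and $\Pi/\Pi_m$ of quotients of $\Pi$ dominate each other. This remains true after tensoring with $R$ over $\LL$, and passing to the limit gives the result.
\end{proof}

\begin{lm}\label{BB}
Let $T=\Gm$ act on a smooth quasi-projective variety $X$. Suppose that $X^T$ is projective, and that every point has a limit at $0\in\overline T$. Then $A^T(X)\simeq\bigoplus_FA(F)[[t]]$ up to shifts, naturally in $R$, where $F$ runs over the components of $X^T$.
\end{lm}
\begin{proof}
By the theorem of Bia\l ynicki-Birula, $X$ is filtered by closed invariant subsets whose differences $X_F$ are affine bundles over the $F$. Choose an equivariant resolution of the closure of $X_F$ in $F\times X$. Since $F$ is projective, it defines an operator from the homology of $F$ to that of $\overline X_F$. Its restriction to $X_F$ is the pullback along the affine bundle, which is bijective in all degrees. So on each finite approximation, the long exact localization sequences for $\MGL$ or $H$ split, and the sum of our operators is bijective. For a free theory, tensor with $R$. It remains to pass to the limit.
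\end{proof}

\begin{lm}\label{twist}
Let $A$ be free and $\QQ\subset R$. If $\rho_d$ is injective for $CH\otimes\QQ$, then it is injective for $A$.
\end{lm}
\begin{proof}
Over $\QQ$, algebraic cobordism is a Todd twist of Chow groups~\cite[Chapter 4]{LM}. This gives isomorphisms $A(X)\simeq CH(X)\otimes R$ which commute with projective pushforwards, and with pullbacks up to the invertible Todd class of the relative tangent bundle. On equivariant approximations, divide them by the Todd class of the approximating representation. They then pass to the limit, and give
\[
A^G_j(X)\simeq\prod_iCH^G_i(X)\otimes R_{j-i}.
\]
Under these isomorphisms, $\rho_d$ becomes the product of the maps $\rho_d^{CH}\otimes R_{j-i}$, followed by multiplication by an invertible class. Each $R_{j-i}$ is a $\QQ$-vector space, so this map is injective.
\end{proof}

\end{document}
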